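\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{A square-zero operator on $\ell_p$ that is not similar to a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rota, the spectral radius of a Hilbert space operator is the infimum of the norms of the operators similar to it.
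The known versions of this theorem for $L_p$ produce a similar operator that acts on a subspace or a quotient of an $L_p$-space.
We show that if one has to remain among $L_p$-spaces, then the spectral radius gives no control at all.
For $1 \leq p \leq \infty$, $p \neq 2$, every infinite-dimensional $L_p$-space carries an operator $T$ with $T^2 = 0$ and $\|STS^{-1}\| \geq \|T\| = 1$ for every isomorphism $S$ onto an $L_p$-space.
This follows from a sharp finite-dimensional result: to shrink the differentials of a length $k$ complex of $\ell_p^n$ spaces by a factor $\eps$, one needs in the worst case a condition number of exactly $\eps^{-k}$, whereas $\eps^{-1}$ suffices when $p=2$.
As an application, we find analytic semigroups on $\ell_p$ with a bounded $H^\infty$-calculus of every positive angle that are not similar to quasi-contractive semigroups on any $L_p$-space.
We also show that Rota's formula becomes true on $L_p$ if one is allowed to add a direct summand.
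\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
This paper answers the following question: {\em For an operator $T$ on an $L_p$-space, does the spectral radius $\rho(T)$ control how small the norm of $T$ can be made by a similarity?}
The best that one can hope for on a Banach space $E$ is the formula
\begin{equation}\label{eq:rota}
\rho(T) = \inf\left\{ \|STS^{-1}\| : S \in B(E) \textrm{ invertible} \right\} .
\end{equation}
When $E = \ell_p^n$ the formula holds, since a Jordan matrix can be conjugated by diagonal matrices so as to approach its diagonal.
When $E$ is a Hilbert space it is a theorem of Rota \cite{Rota}, which Murphy and West extended to all C*-algebras \cite{MW}.

To see where the difficulty lies for other spaces, suppose that $T$ acts on an $L_p$-space, $p<\infty$, and that $\rho(T)<1$.
Then $x \mapsto (\sum_{n \geq 0} \|T^n x\|^p)^{1/p}$ is an equivalent norm for which $T$ is a contraction, and the renormed space is isometric to a subspace of an $L_p$-space.
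For $p=2$ this finishes the proof, because a subspace of a Hilbert space is a Hilbert space.
For $p \neq 2$ we have left the class in which we started.

The same feature runs through the similarity theory of $L_p$.
Badea refined Rota's theorem for Banach spaces, and his contraction acts on a quotient of $\ell_p(E)$ \cite[Section 5]{Badea}.
Pisier's extension \cite{Pisier90} of Paulsen's similarity theorem \cite{Paulsen} leads to quotients of subspaces of $L_p$-spaces.
So does Fackler's extension \cite{Fackler} of Le Merdy's similarity theorem for analytic semigroups \cite{LeMerdy}; this was improved in \cite{AFL} to a dilation theorem, but not to a similarity onto an $L_p$-space.
A recent similarity theorem for commuting compact operators \cite{Compact} again has its values in quotients of subspaces.
These results leave open whether \eqref{eq:rota} holds on $\ell_p$, whether it holds on $L_p(0,1)$ up to a constant, and even whether its right hand side vanishes when $T$ is nilpotent.
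We know of no earlier answer to any of these questions.

\begin{remark}\label{rem:projection}
One obstruction to similarity is readily available.
For $1<p<\infty$, $p \neq 2$, a bounded projection of $L_p(0,1)$ onto a copy of $\ell_2$ is not similar to a contraction on an $L_p$-space, because the range of a contractive projection is again an $L_p$-space \cite{Tzafriri}.
Examples of this sort rest on the isomorphic type of a spectral subspace.
On $\ell_p$ every projection is similar to a coordinate projection, and on no space does this mechanism say anything about an operator whose spectrum is a single point.
\end{remark}

Our main result, Theorem \ref{thm:main}, answers all three questions in the negative.
It states that for $1 \leq p \leq \infty$, $p \neq 2$, every infinite-dimensional $L_p$-space carries an operator $T$ such that
\[
T^2 = 0 \quad \textrm{ and } \quad \|STS^{-1}\| \geq \|T\| = 1
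\]
for every isomorphism $S$ onto any $L_p$-space.
The two sides of \eqref{eq:rota} are thus as far apart as they can be.
On $\ell_p$, the operator $T$ is a direct sum of finite matrices.

The work is done in Section \ref{sec:complexes}, which concerns finite complexes of $\ell_p^n$ spaces.
The differentials of a complex of length $k$ can be multiplied by $\eps$ by rescaling the spaces, with condition number $\eps^{-k}$.
Theorem \ref{thm:kappa} says that for $p \neq 2$ nothing better is possible in general.
For the proof, we let the differentials act on vectors with coefficients in a mixed norm space having $k$ exponents, and we differentiate once with respect to each exponent.
This produces a quantity that is homogeneous of degree $k$ in the differentials and is almost invariant under similarity.
Three known ideas enter here.
The derivatives are the maps of Kalton and Peck \cite{KP}, and they are controlled by the commutator estimate of Rochberg and Weiss \cite{RW}.
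Taking tensor products of short extensions to obtain long nontrivial ones is a familiar device in the homological theory of Banach spaces (see \cite{CCG}).
Finally, the principle that a qualitative similarity property forces a polynomial bound on condition numbers is borrowed from Pisier's theory of the similarity degree \cite{Pisier99}.

In Section \ref{sec:main} we assemble the finite complexes into an operator, and in Section \ref{sec:semigroups} we apply the result to analytic semigroups.
We end in Section \ref{sec:summand} with a positive counterpart: on $\ell_p$ and on $L_p(0,1)$, formula \eqref{eq:rota} is restored by adding a direct summand.
It follows that similarity to a contraction on these spaces does not pass to direct summands.

\subsection{Preliminaries and notation}\label{sec:pre}

All spaces are complex, and an {\em $L_p$-space} is a space $L_p(\mu)$ for some measure $\mu$.
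We write $p'$ for the conjugate exponent of $p$.
Dual pairings are bilinear, and $R^t$ denotes the transpose of a matrix $R$.
If $\Sigma, \Sigma'$ are finite sets and $X$ is a normed space, then a scalar matrix $R \colon \ell_p(\Sigma) \to \ell_p(\Sigma')$ also maps $\ell_p(\Sigma;X)$ into $\ell_p(\Sigma';X)$.
We use the same letter for this map, but $\|R\|$ always stands for the norm on scalar valued functions.

An operator $T \in B(E)$ is a {\em retract} of $R \in B(F)$ if there are bounded operators $J \colon E \to F$ and $Q \colon F \to E$ such that
\begin{equation}\label{eq:retract}
QJ = I, \qquad JT = RJ, \qquad QR = TQ .
\end{equation}
Equivalently, $T$ is similar to a direct summand of $R$.
If $\|J\|\|Q\| \leq K$, we call $T$ a {\em $K$-retract} of $R$.
In particular, $T$ is a $\|S\|\|S^{-1}\|$-retract of $STS^{-1}$.
Retractions can be composed, and then the constants multiply.

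\begin{example}\label{ex:hilbert}
Let $T$ be a Hilbert space operator with $T^2=0$, let $P$ be the orthogonal projection onto $\ker T$, and let $0<\eps\leq 1$.
For $S = \eps P + (I-P)$ we have $STS^{-1} = \eps T$ and $\|S\|\|S^{-1}\| \leq \eps^{-1}$.
\end{example}

We shall use two classical facts about $L_p$-spaces.
A Banach space $F$ is an {\em $\cL_{p,\lambda}$-space} if every finite-dimensional subspace of $F$ is contained in a subspace $F_0$ admitting an isomorphism $V \colon F_0 \to \ell_p^m$, for some finite $m$, with $\|V\| \leq \lambda$ and $\|V^{-1}\| \leq 1$.
The first fact is that every $L_p$-space, $1 \leq p \leq \infty$, is an $\cL_{p,\lambda}$-space for every $\lambda>1$ \cite{LP} (see also \cite[Chapter 3]{DJT}).

The second fact is that for $1 \leq s < t \leq 2$, every finite-dimensional subspace of an $L_t$-space embeds isometrically into an $L_s$-space \cite{BDK}.
This is usually stated for real scalars.
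The complex case follows from the identity $|w|^q = c_q \int_0^{2\pi} |\re(e^{i\theta} w)|^q \, d\theta$, $w \in \bC$.
With $q=t$ it shows that a complex $L_t$-space is real isometric to a subspace of a real one.
With $q=s$ it shows that if $U$ is a real linear isometry from a complex space into a real $L_s$-space, then the complex linear map $y \mapsto Uy - iU(iy)$ is a multiple of an isometry.

Our coefficients will lie in mixed norm spaces.
Let $\Gamma$ be a finite set and let $r = (r_1, \ldots, r_k) \in (1,\infty)^k$.
For $x \colon \Gamma^k \to \bC$ define the {\em partial norms} $N_k, N_{k-1}, \ldots, N_0$ of $x$ by
\begin{equation}\label{eq:partial}
N_k = |x|, \qquad N_{j-1}(i_1, \ldots, i_{j-1}) = \Big( \sum_{i_j \in \Gamma} N_j(i_1, \ldots, i_j)^{r_j} \Big)^{1/r_j} .
\end{equation}
We let $X_r$ denote $\bC^{\Gamma^k}$ with the norm $\|x\|_r = N_0$, that is, $X_r = \ell_{r_1}(\Gamma; \ell_{r_2}(\Gamma; \cdots \ell_{r_k}(\Gamma)))$.
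Its dual is $X_{r'}$, where $r' = (r_1', \ldots, r_k')$.
The next lemma is well known; compare \cite{Herz}.

\begin{lemma}\label{lem:extension}
Let $1 \leq p < r_1 < \cdots < r_k < 2$.
Then $\|Rv\| \leq \|R\|\|v\|$ for every scalar matrix $R \colon \ell_p(\Sigma) \to \ell_p(\Sigma')$ and every $v \in \ell_p(\Sigma;X_r)$.
\end{lemma}
\begin{proof}
If a finite-dimensional space $Y$ embeds isometrically into an $L_{r_j}$-space, $j \geq 2$, then it embeds into an $L_{r_{j-1}}$-space, and hence so does $\ell_{r_{j-1}}(\Gamma;Y)$.
Starting from $Y = \ell_{r_k}(\Gamma)$, we find that $X_r$ embeds isometrically into an $L_{r_1}$-space, and therefore into some $L_p(\mu)$.
Now apply the scalar inequality at each point of the measure space and integrate the $p$th powers.
\end{proof}

\section{Similarity constants for complexes of $\ell_p^n$ spaces}\label{sec:complexes}

An {\em $\ell_p$-complex of length $k \geq 1$} is a sequence of matrices
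\[
C \colon \quad \ell_p(\Sigma_0) \xrightarrow{\ d_1\ } \ell_p(\Sigma_1) \xrightarrow{\ d_2\ } \cdots \xrightarrow{\ d_k\ } \ell_p(\Sigma_k), \qquad d_{j+1} d_j = 0,
\]
where the $\Sigma_j$ are finite nonempty sets.
We put $\|C\| = \max_j \|d_j\|$, and we write $tC$ for the complex with differentials $t d_j$.
If $D$ is a second complex of length $k$, with differentials $\partial_j$, then a {\em chain map} $J \colon C \to D$ is a sequence of matrices $J_0, \ldots, J_k$ with $J_j d_j = \partial_j J_{j-1}$, and $\|J\| = \max_j \|J_j\|$.
As with operators, $C$ is a {\em $K$-retract} of $D$ if there are chain maps $J \colon C \to D$ and $Q \colon D \to C$ with $Q_j J_j = I$ for all $j$ and $\|J\|\|Q\| \leq K$.

\begin{definition}\label{def:kappa}
For $0<\eps \leq 1$, we let $\kappa_{p,k}(\eps)$ be the infimum of the numbers $K$ such that every $\ell_p$-complex $C$ of length $k$ with $\|C\| \leq 1$ is a $K$-retract of an $\ell_p$-complex $D$ with $\|D\| \leq \eps$.
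\end{definition}

No restriction is placed on the dimensions of the spaces in $D$.
Taking $D = \eps C$, $J_j = \eps^j I$ and $Q_j = \eps^{-j} I$ shows that
\begin{equation}\label{eq:trivial}
\kappa_{p,k}(\eps) \leq \eps^{-k} ,
\end{equation}
while the argument of Example \ref{ex:hilbert} gives $\kappa_{2,k}(\eps) \leq \eps^{-1}$ for every $k$.
The purpose of this section is to prove that \eqref{eq:trivial} is an equality for all other values of $p$.

\begin{theorem}\label{thm:kappa}
If $1 \leq p \leq \infty$ and $p \neq 2$, then $\kappa_{p,k}(\eps) = \eps^{-k}$ for all $k \geq 1$ and $0<\eps \leq 1$.
\end{theorem}

Transposing all matrices and reversing the order of the spaces turns $\ell_p$-complexes into $\ell_{p'}$-complexes, and $K$-retracts into $K$-retracts.
Thus $\kappa_{p,k} = \kappa_{p',k}$, and for the rest of the section we assume that $1 \leq p < 2$.
We fix $k$, and we set
\begin{equation}\label{eq:exponents}
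\delta = \frac{1/p - 1/2}{2k+2}, \qquad \frac{1}{r_j} = \frac{1}{p} - 2j\delta \quad (1 \leq j \leq k), \qquad M = \frac{2}{\delta} .
\end{equation}
The inequalities $p < r_1 < \cdots < r_k < 2$ hold, and they persist if one of the numbers $1/r_j$ is changed by at most $\delta$.
We write $X = X_r$.
It will be important that $M$ does not depend on the finite set $\Gamma$ over which $X$ is built.

\subsection{An approximate invariant of a complex}

For $x \in X$ with partial norms \eqref{eq:partial} and for $1 \leq j \leq k$, define a real function $L_j(x)$ on $\Gamma^k$ by
\[
L_j(x)(i_1, \ldots, i_k) = r_j \log \frac{N_j(i_1, \ldots, i_j)}{N_{j-1}(i_1, \ldots, i_{j-1})}
\]
when the numerator is nonzero, and by $0$ otherwise.
The $j$th {\em Kalton--Peck map} is the pointwise product
\[
\Omega_j x = x \, L_j(x) .
\]
It is not additive, but $\Omega_j(cx) = c\,\Omega_j x$ for all $c \in \bC$.
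We apply $\Omega_j$ to elements of $\ell_p(\Sigma;X)$ one coordinate at a time.
The following is the Rochberg--Weiss commutator estimate \cite{RW} in our setting; we include the short proof.

\begin{lemma}\label{lem:commutator}
For every scalar matrix $R \colon \ell_p(\Sigma) \to \ell_p(\Sigma')$, all $u,v \in \ell_p(\Sigma;X)$ and $1 \leq j \leq k$,
\begin{align}
\|R\,\Omega_j v - \Omega_j R v\| &\leq M \|R\| \|v\| , \label{eq:comm} \\
\|\Omega_j(u+v) - \Omega_j u - \Omega_j v\| &\leq 2M (\|u\| + \|v\|) . \label{eq:quasi}
\end{align}
\end{lemma}
\begin{proof}
For $x \in X$ and $z \in \bC$ put $x^z = x \, e^{z L_j(x)}$.
Suppose that $|z| \leq \delta$, and let $t = \re z$.
Let $r(t)$ be obtained from $r$ by replacing $r_j$ with the number $r_j(t)$ given by $1/r_j(t) = 1/r_j + t$.
Since $L_j(x)$ depends only on $i_1, \ldots, i_j$, the $j$th partial norm of $x^z$ is
\[
N_j \left( \frac{N_j}{N_{j-1}} \right)^{r_j t} = N_{j-1} \left( \frac{N_j}{N_{j-1}} \right)^{r_j / r_j(t)}
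\]
where $N_j \neq 0$, and is zero elsewhere.
The $\ell_{r_j(t)}$ norm of this expression in the variable $i_j$ equals $N_{j-1}$, whence $\|x^z\|_{r(t)} = \|x\|_r$.
For $\eta \in X_{r'}$ we form $\eta^{-z}$ in the same way, using the exponents $r'$.
As $1/r_j(t)' = 1/r_j' - t$, the same computation gives $\|\eta^{-z}\|_{r(t)'} = \|\eta\|_{r'}$.

Now let $\eta \in \ell_{p'}(\Sigma';X_{r'})$, apply these operations coordinatewise, and consider the entire function
\[
\varphi(z) = \left\langle R(v^z) - (Rv)^z , \eta^{-z} \right\rangle .
\]
Lemma \ref{lem:extension}, applied to $r(t)$ and to $r$, shows that $|\varphi(z)| \leq 2\|R\|\|v\|\|\eta\|$ for $|z| \leq \delta$.
The first entry of the pairing vanishes at $z=0$, so $\varphi'(0) = \langle R\,\Omega_j v - \Omega_j Rv, \eta \rangle$.
Cauchy's estimate yields \eqref{eq:comm}.
To obtain \eqref{eq:quasi}, apply \eqref{eq:comm} to the vector $(u,v)$ and the matrix $\begin{pmatrix} I & I \end{pmatrix}$, whose norm is at most $2$.
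\end{proof}

A product of two consecutive differentials is zero, so it carries no information.
This changes when we insert Kalton--Peck maps between the factors.

\begin{proposition}\label{prop:invariant}
Let $C$ and $D$ be $\ell_p$-complexes of length $k$ with $\|C\| \leq 1$ and $\|D\| \leq \eps \leq 1$, and suppose that $C$ is a $K$-retract of $D$.
Let $v_0 \in \ell_p(\Sigma_0;X)$ satisfy $\|v_0\| \leq 1$ and $d_1 v_0 = 0$, and define
\begin{equation}\label{eq:zigzag}
v_j = d_j \Omega_j v_{j-1}, \qquad 1 \leq j \leq k .
\end{equation}
Then for every $\xi \in \ell_{p'}(\Sigma_k;X^*)$,
\[
|\langle v_k, \xi \rangle| \leq K \left( (M\eps)^k \|\xi\| + (6M)^k \|d_k^t \xi\| \right) .
\]
\end{proposition}
\begin{proof}
Let $J$ and $Q$ be the chain maps of the retraction, scaled so that $\|J\| = 1$ and $\|Q\| \leq K$.
Note that $K \geq 1$.
We run the same recursion in $D$, setting $w_0 = J_0 v_0$ and $w_j = \partial_j \Omega_j w_{j-1}$.
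We have $\partial_1 w_0 = J_1 d_1 v_0 = 0$, and $\partial_j w_{j-1} = 0$ for $j \geq 2$ because $D$ is a complex.
Therefore $w_j = \partial_j \Omega_j w_{j-1} - \Omega_j \partial_j w_{j-1}$, and the analogous identity holds for $v_j$.
By \eqref{eq:comm},
\begin{equation}\label{eq:sizes}
\|w_j\| \leq (M\eps)^j \quad \textrm{ and } \quad \|v_j\| \leq M^j , \qquad 0 \leq j \leq k .
\end{equation}

We claim that for $1 \leq j \leq k$ there is $h_j \in \ell_p(\Sigma_{j-1};X)$ such that
\begin{equation}\label{eq:homologous}
Q_j w_j = v_j + d_j h_j \quad \textrm{ and } \quad \|h_j\| \leq K(6M)^j .
\end{equation}
For $j=1$ take $h_1 = Q_0 \Omega_1 w_0 - \Omega_1 Q_0 w_0$.
Its norm is at most $KM$ by \eqref{eq:comm}, and $d_1 h_1 = Q_1 w_1 - v_1$ because $d_1 Q_0 = Q_1 \partial_1$ and $Q_0 w_0 = v_0$.

Let $j \geq 2$ and suppose that $h_{j-1}$ has been found.
Write $v,w,h$ for $v_{j-1}, w_{j-1}, h_{j-1}$, and put
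\[
h_j = Q_{j-1} \Omega_j w - \Omega_j v - d_{j-1} \Omega_j h .
\]
From $d_j Q_{j-1} = Q_j \partial_j$ and $d_j d_{j-1} = 0$ we get $d_j h_j = Q_j w_j - v_j$.
Since $Q_{j-1} w = v + d_{j-1} h$, we can decompose
\begin{align*}
h_j = {} & \big( Q_{j-1} \Omega_j w - \Omega_j Q_{j-1} w \big) + \big( \Omega_j(v + d_{j-1} h) - \Omega_j v - \Omega_j d_{j-1} h \big) \\
& + \big( \Omega_j d_{j-1} h - d_{j-1} \Omega_j h \big) .
\end{align*}
Lemma \ref{lem:extension} gives $\|d_{j-1} h\| \leq \|h\|$.
Hence, by Lemma \ref{lem:commutator} and \eqref{eq:sizes},
\[
\|h_j\| \leq K M^j + 2M \left( M^{j-1} + \|h\| \right) + M\|h\| \leq 3KM^j + 3MK(6M)^{j-1} \leq K(6M)^j ,
\]
which proves the claim.

By \eqref{eq:homologous} we have $\langle v_k, \xi \rangle = \langle Q_k w_k, \xi \rangle - \langle h_k, d_k^t \xi \rangle$.
It remains to observe that $\|Q_k w_k\| \leq K(M\eps)^k$, by Lemma \ref{lem:extension} and \eqref{eq:sizes}.
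\end{proof}

\subsection{A complex on which the invariant does not vanish}

To use Proposition \ref{prop:invariant}, we need complexes in which $d_k^t \xi$ is very small while $\langle v_k, \xi \rangle$ is not.
We begin with length one, where the butterfly factorization of the Walsh--Hadamard matrix supplies an example.
For $1<s<\infty$, let $\omega_s x = x \log(|x|^s/\|x\|_s^s)$ be the Kalton--Peck map of $\ell_s(\Gamma)$, with the value $0$ wherever $x$ vanishes.

\begin{lemma}\label{lem:butterfly}
Let $n \geq 2$, $\Gamma = \{0,1\}^n$ and $\Sigma = \{0, \ldots, n-1\} \times \Gamma$.
For every $1<s<\infty$ there exist a matrix $B \colon \ell_p(\Sigma) \to \ell_p(\Sigma)$ with $\|B\| \leq 3$, and vectors $y \in \ell_p(\Sigma;\ell_s(\Gamma))$ and $\zeta \in \ell_{p'}(\Sigma;\ell_{s'}(\Gamma))$ of norm at most $1$, such that
\[
By = 0, \qquad \|B^t \zeta\| \leq \frac{\pi}{n}, \qquad \langle B\,\omega_s y, \zeta \rangle = -\frac{\log 2}{2} .
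\]
\end{lemma}
\begin{proof}
For $1 \leq m \leq n$, let $H_m$ be the $\Gamma \times \Gamma$ matrix that acts as $\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$ on the $m$th factor of $\bC^\Gamma = (\bC^2)^{\otimes n}$ and as the identity on the others.
It is symmetric, $H_m^2 = 2I$, and $\|H_m\| \leq 2$.
Put $W_0 = I$ and $W_m = H_m W_{m-1}$.
Every row of $W_m$ has exactly $2^m$ nonzero entries, each equal to $\pm 1$.
Writing $f \in \ell_p(\Sigma)$ as $(f_0, \ldots, f_{n-1})$ with $f_m \in \ell_p(\Gamma)$, we define
\[
(Bf)_0 = 0, \qquad (Bf)_m = f_m - 2^{-1/s} H_m f_{m-1} \quad (1 \leq m \leq n-1) .
\]
Then $\|B\| \leq 3$.

A $\bC^\Gamma$-valued function on $\Sigma$ can be viewed as a sequence of $n$ square matrices, whose rows are the values of the function.
The matrix $B$ acts on such a sequence by the same formula.
Let $a_m = \sin^2(\pi m/n)$, and define
\[
y_m = |\Sigma|^{-1/p} \, 2^{-m/s} W_m, \qquad \zeta_m = |\Sigma|^{-1/p'} a_m \, 2^{-m/s'} W_m \qquad (0 \leq m \leq n-1) .
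\]
The rows of $2^{-m/s} W_m$ are unit vectors in $\ell_s(\Gamma)$, and those of $2^{-m/s'} W_m$ are unit vectors in $\ell_{s'}(\Gamma)$.
So $\|y\| = 1$ and $\|\zeta\| \leq 1$.
Moreover, $2^{-1/s} H_m y_{m-1} = y_m$, which means that $By=0$.

Since $a_0 = a_n = 0$, we have $\zeta_0 = 0$ and we may consistently put $\zeta_n = 0$.
Using $H_{m+1} W_{m+1} = 2W_m$, we obtain for $0 \leq m \leq n-1$
\[
(B^t \zeta)_m = \zeta_m - 2^{-1/s} H_{m+1} \zeta_{m+1} = |\Sigma|^{-1/p'} (a_m - a_{m+1}) \, 2^{-m/s'} W_m .
\]
As $|a_m - a_{m+1}| \leq \pi/n$, it follows that $\|B^t \zeta\| \leq \pi/n$.

Finally, each row of $y_m$ has $2^m$ nonzero entries of equal modulus, so $(\omega_s y)_m = -m (\log 2) y_m$.
Thus $(B\,\omega_s y)_m = -(\log 2) y_m$ for $m \geq 1$.
We have $\langle y_m, \zeta_m \rangle = a_m |\Gamma|/|\Sigma| = a_m/n$ and $\sum_{m=1}^{n-1} a_m = n/2$, and this gives the last identity.
\end{proof}

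\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Fix $n \geq 2$, and let $\Gamma$ and $\Sigma$ be as in Lemma \ref{lem:butterfly}.
For $1 \leq i \leq k$, let $B_i$, $y^{(i)}$ and $\zeta^{(i)}$ be given by the lemma with $s = r_i$.
We let $B_i$ act on $\ell_p(\Sigma^k)$ in the $i$th variable.
This gives $k$ commuting operators of norm at most $3$, and we take $C$ to be their normalized Koszul complex.
Explicitly, the $j$th space of $C$ is the $\ell_p$-sum of copies $\ell_p(\Sigma^k) e_\alpha$ of $\ell_p(\Sigma^k)$, indexed by the $j$-element subsets $\alpha$ of $\{1, \ldots, k\}$, and
\[
d_j (f e_\alpha) = \frac{1}{3k} \sum_{i \notin \alpha} (-1)^{|\{l \in \alpha \,:\, l>i\}|} (B_i f) \, e_{\alpha \cup \{i\}} , \qquad |\alpha| = j-1 .
\]
The two orders in which a pair of indices can be added to $\alpha$ produce opposite signs, so $d_{j+1} d_j = 0$.
For each fixed $i$, the terms involving $B_i$ define an operator of norm at most $1/k$, so $\|C\| \leq 1$.

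Given $u_i \in \ell_p(\Sigma;\ell_{r_i}(\Gamma))$, let $u_1 \otimes \cdots \otimes u_k \in \ell_p(\Sigma^k;X)$ be the function whose value at $(\sigma_1, \ldots, \sigma_k)$ is $u_1(\sigma_1) \otimes \cdots \otimes u_k(\sigma_k)$, and similarly in the dual space.
Norms and pairings are multiplicative on such tensors.
For an elementary tensor $x_1 \otimes \cdots \otimes x_k \in X$, the ratio $N_j/N_{j-1}$ equals $|x_j(i_j)|/\|x_j\|_{r_j}$ wherever $N_j \neq 0$, and consequently
\begin{equation}\label{eq:tensor}
\Omega_j (u_1 \otimes \cdots \otimes u_k) = u_1 \otimes \cdots \otimes \omega_{r_j} u_j \otimes \cdots \otimes u_k .
\end{equation}
We choose
\[
v_0 = \left( y^{(1)} \otimes \cdots \otimes y^{(k)} \right) e_\emptyset, \qquad \xi = \left( \zeta^{(1)} \otimes \cdots \otimes \zeta^{(k)} \right) e_{\{1, \ldots, k\}} .
\]
Both have norm at most $1$, and $d_1 v_0 = 0$.
The vector $d_k^t \xi$ is a sum of $k$ terms, each of norm at most $\pi/(3kn)$.
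Put $z^{(i)} = B_i \omega_{r_i} y^{(i)}$.
By \eqref{eq:tensor} and induction, the vectors \eqref{eq:zigzag} are
\[
v_j = (3k)^{-j} \left( z^{(1)} \otimes \cdots \otimes z^{(j)} \otimes y^{(j+1)} \otimes \cdots \otimes y^{(k)} \right) e_{\{1, \ldots, j\}} .
\]
Indeed, when $d_j$ is applied to $\Omega_j v_{j-1}$, the terms with $i>j$ vanish because $B_i y^{(i)} = 0$, and the term with $i=j$ has sign $+1$.
It follows that $|\langle v_k, \xi \rangle| = (\log 2/(6k))^k$.

Let $K$ be any number as in Definition \ref{def:kappa}.
Proposition \ref{prop:invariant} gives
\[
\left( \frac{\log 2}{6k} \right)^k \leq K \left( (M\eps)^k + (6M)^k \frac{\pi}{3n} \right) .
\]
Neither $K$ nor $M$ depends on $n$.
Letting $n \to \infty$, we conclude that
\begin{equation}\label{eq:rough}
\kappa_{p,k}(\eps) \geq c \, \eps^{-k} \quad \textrm{ for all } 0<\eps \leq 1, \qquad \textrm{where } c = \left( \frac{\log 2}{6kM} \right)^k .
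\end{equation}

It remains to remove the constant $c$.
If $C$ is a $K$-retract of $D$, and $\eps^{-1} D$ is a $K'$-retract of $D'$, then $C$ is a $KK'$-retract of $\eps D'$.
Hence $\kappa_{p,k}(\eps\eps') \leq \kappa_{p,k}(\eps) \kappa_{p,k}(\eps')$, and \eqref{eq:rough} implies
\[
\kappa_{p,k}(\eps) \geq \kappa_{p,k}(\eps^m)^{1/m} \geq c^{1/m} \eps^{-k}
\]
for every $m \geq 1$.
Letting $m \to \infty$ and recalling \eqref{eq:trivial} completes the proof.
\end{proof}

\section{Square-zero operators on $L_p$-spaces}\label{sec:main}

From now on $1 \leq p \leq \infty$ and $p \neq 2$, unless stated otherwise.
An $\ell_p$-complex $C$ of length $k$ defines the operator
\[
(f_0, \ldots, f_k) \mapsto (0, d_1 f_0, \ldots, d_k f_{k-1})
\]
on the $\ell_p$-sum of its spaces.
This operator has square zero and norm $\|C\|$.
There are countably many complexes of length $k$ with $\|C\| \leq 1$ whose index sets are of the form $\{1, \ldots, m\}$ and whose matrices have entries in $\bQ + i\bQ$.
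We let $T_k$ be the $\ell_p$-direct sum of the corresponding operators, and we put
\[
T_\infty = T_1 \oplus T_2 \oplus \cdots .
\]
All of these are operators on $\ell_p$ with square zero and norm $1$.

\begin{proposition}\label{prop:Tk}
Let $R$ be an operator on an $L_p$-space $F$ with $R^2 = 0$.
If $T_k$ is a $K$-retract of $R$ for some finite $k$, then $K\|R\|^k \geq 1$.
If $T_\infty$ is a retract of $R$, then $\|R\| \geq 1$.
\end{proposition}
\begin{proof}
The second assertion follows from the first by letting $k \to \infty$, because each $T_k$ is a $1$-retract of $T_\infty$.
For the first, since $K \geq 1$, we may assume that $\|R\| < 1$.
Let $J$ and $Q$ be as in \eqref{eq:retract}.
Fix $\eps$ with $\|R\| < \eps < 1$, and choose $\lambda>1$ and a rational $t \in (0,1)$, both close enough to $1$ that $\lambda\|R\| \leq t\eps$.
Let $C$ be an arbitrary $\ell_p$-complex of length $k$ with $\|C\| \leq 1$.

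We first replace $C$ by one of the complexes occurring in $T_k$.
A complex of finite-dimensional vector spaces splits, so there are invertible matrices $G_0, \ldots, G_k$ such that the matrices $Z_j = G_j^{-1} d_j G_{j-1}$ have entries in $\{0,1\}$.
Approximate $G_j$ by an invertible matrix $G_j'$ with entries in $\bQ + i\bQ$, and let $C'$ be the complex with differentials $d_j' = t \, G_j' Z_j (G_{j-1}')^{-1}$.
The matrices $G_j' G_j^{-1}$ form a chain isomorphism from $tC$ onto $C'$.
If the approximation is good enough, then $\|C'\| \leq 1$ and $tC$ is a $t^{-1}$-retract of $C'$.

Thus $C'$ is one of the summands of $T_k$.
Let $\iota_j$ and $\pi_j$ be the coordinate inclusion and the coordinate projection that belong to its $j$th space.
Then $T_k \iota_{j-1} = \iota_j d_j'$ and $\pi_j T_k = d_j' \pi_{j-1}$.
Choose successively finite-dimensional subspaces $F_0, \ldots, F_k$ of $F$ with
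\[
F_0 \supseteq \ran(J\iota_0), \qquad F_j \supseteq \ran(J\iota_j) + R F_{j-1} ,
\]
together with isomorphisms $V_j \colon F_j \to \ell_p^{m_j}$ such that $\|V_j\| \leq \lambda$ and $\|V_j^{-1}\| \leq 1$.
Since $R^2=0$, the matrices $\partial_j = V_j R V_{j-1}^{-1}$ form an $\ell_p$-complex $D$, and $\|D\| \leq \lambda\|R\| \leq t\eps$.
The chain maps $(V_j J \iota_j)_j$ and $(\pi_j Q V_j^{-1})_j$ show that $C'$ is a $\lambda K$-retract of $D$.

Altogether, $C$ is a $t^{-1}\lambda K$-retract of $t^{-1} D$, and $\|t^{-1} D\| \leq \eps$.
Since $C$ was arbitrary, Theorem \ref{thm:kappa} gives $\eps^{-k} \leq t^{-1} \lambda K$.
Now let $t,\lambda \to 1$, and then let $\eps \to \|R\|$.
\end{proof}

In contrast with Example \ref{ex:hilbert}, every integer power of $1/\eps$ therefore occurs as the exact price of shrinking a square-zero operator on $\ell_p$.

\begin{corollary}\label{cor:exact}
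For every $k \geq 1$ and $0<\eps \leq 1$,
\[
\min\left\{ \|S\|\|S^{-1}\| : S \in B(\ell_p) \textrm{ invertible}, \ \|S T_k S^{-1}\| \leq \eps \right\} = \eps^{-k} .
\]
\end{corollary}
\begin{proof}
The lower bound is contained in Proposition \ref{prop:Tk}.
It is attained by the operator that multiplies the $j$th space of each complex by $\eps^j$.
\end{proof}

We can now answer the question with which we began.

\begin{theorem}\label{thm:main}
Let $1 \leq p \leq \infty$, $p \neq 2$, and let $E$ be an infinite-dimensional $L_p$-space.
There exists $T \in B(E)$ with $T^2 = 0$ and $\|T\| = 1$, such that
\[
\|STS^{-1}\| \geq 1
\]
for every isomorphism $S$ from $E$ onto an $L_p$-space.
In particular, for $c>1$ the operator $cT$ has spectral radius $0$ and is not similar to a contraction on any $L_p$-space.
\end{theorem}
\begin{proof}
The space $E$ contains a sequence of disjointly supported unit vectors, which gives an isometric embedding $\iota \colon \ell_p \to E$.
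There is a contraction $\pi \colon E \to \ell_p$ with $\pi\iota = I$.
For $p<\infty$ its coordinates are disjointly supported norming functionals of these vectors, and for $p=\infty$ they are provided by the Hahn--Banach theorem.
Put $T = \iota T_\infty \pi$.
Then $T^2=0$, $\|T\|=1$, and $T_\infty$ is a retract of $T$.
Hence $T_\infty$ is a retract of the square-zero operator $STS^{-1}$, and Proposition \ref{prop:Tk} applies.
\end{proof}

\begin{corollary}\label{cor:characterization}
Let $1 \leq p \leq \infty$ and let $E$ be an $L_p$-space. The following are equivalent.
\begin{enumerate}
\item Formula \eqref{eq:rota} holds for every $T \in B(E)$.
\item Every $T \in B(E)$ with $T^2=0$ is similar to a contraction on some $L_p$-space.
\item Either $p=2$ or $E$ is finite-dimensional.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{thm:main}.
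That (3) implies (1) follows from Rota's theorem and the Jordan form.
\end{proof}

\begin{remark}
The phenomenon is an isomorphic one.
If $Y$ is any Banach space isomorphic to $E$, and we transport $T$ to $Y$, then the similarity orbit of $T$ in $B(Y)$ is still bounded away from $0$.
So no equivalent norm on $\ell_p$ or on $L_p(0,1)$ can make \eqref{eq:rota} true, even up to a constant.
\end{remark}

\section{Application to analytic semigroups}\label{sec:semigroups}

\subsection{Background on the $H^\infty$-calculus}

Let $-A$ generate a bounded analytic semigroup $(e^{-tA})_{t \geq 0}$.
One says that $A$ has a {\em bounded $H^\infty$-calculus of angle $\theta$} if $f \mapsto f(A)$ is a bounded homomorphism on the algebra of bounded holomorphic functions on the sector $\{z \neq 0 : |\arg z| < \theta\}$; see \cite{AFL} for details.
A semigroup is {\em quasi-contractive} if $\|e^{-tA}\| \leq e^{\beta t}$ for some $\beta \geq 0$ and all $t \geq 0$.

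Suppose that $A$ has a bounded calculus of some angle less than $\pi/2$.
On a Hilbert space, the semigroup is then similar to a contraction semigroup \cite{LeMerdy}.
On an $L_p$-space, $1<p<\infty$, it is similar to a contraction semigroup on a quotient of a subspace of an $L_p$-space \cite{Fackler}, and it dilates to a semigroup of positive contractions on an $L_p$-space \cite{AFL}.

\subsection{Semigroups that cannot be made contractive}

Le Merdy's conclusion itself does not carry over, even on $\ell_p$, and even when the generator is bounded and invertible.

\begin{theorem}\label{thm:semigroup}
Let $1 \leq p < \infty$, $p \neq 2$, and let $E$ be $\ell_p$ or $L_p(0,1)$.
There are bounded analytic semigroups $(e^{-tA_0})$ and $(e^{-tA})$ on $E$, such that $A_0$ and $A$ have bounded $H^\infty$-calculi of every positive angle, and:
\begin{enumerate}
\item $A_0$ is bounded, its spectrum is $\{1\}$, and $e^{-A_0}$ is not similar to a contraction on any $L_p$-space;
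\item $(e^{-tA})$ is not similar to a quasi-contractive semigroup on any $L_p$-space.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T$ be the operator constructed in the proof of Theorem \ref{thm:main}, and put $A_0 = I + 40T$.
Identify $E$ isometrically with $\ell_p(E)$, and put $A = \bigoplus_{n \geq 1} n! \, A_0$ on its natural domain.
For $s>0$ and $f$ holomorphic near $s$ we have
\begin{equation}\label{eq:calculus}
f(sA_0) = f(s) I + 40 s f'(s) T .
\end{equation}
If $f$ is bounded by $1$ on the sector of angle $\theta < \pi/2$, then $|s f'(s)| \leq 1/\sin\theta$ by Cauchy's estimate.
So $\|f(sA_0)\| \leq 1 + 40/\sin\theta$ for all $s>0$.
This gives the bounded calculi of $A_0$ and $A$, and the boundedness of $e^{-zA_0}$ and $e^{-zA}$ on every sector of angle less than $\pi/2$.
The second semigroup is strongly continuous because finitely supported sequences are dense in $\ell_p(E)$.

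Let $S$ be an isomorphism from $E$ onto an $L_p$-space.
Since $e^{-A_0} = e^{-1}(I - 40T)$, Theorem \ref{thm:main} gives $\|S e^{-A_0} S^{-1}\| \geq 39/e$, which proves (1).

For (2), suppose that $\|S e^{-tA} S^{-1}\| \leq e^{\beta t}$ for all $t \geq 0$.
Let
\[
g(z) = e^{-z} - 3e^{-2z} + 2e^{-3z} \quad \textrm{ and } \quad t_n = \frac{\log 2}{n!} .
\]
Our assumption implies that $\limsup_n \|S g(t_n A) S^{-1}\| \leq 6$.
On the other hand, $g(\log 2) = 0$ and $g'(\log 2) = 1/4$, while $g(s)$ and $s g'(s)$ tend to $0$ both as $s \to 0$ and as $s \to \infty$.
For $m \neq n$, the ratio $m!/n!$ is either at most $1/n$ or at least $n$.
Therefore \eqref{eq:calculus} shows that
\[
\left\| g(t_n A) - (10 \log 2) \, T^{(n)} \right\| \to 0 ,
\]
where $T^{(n)}$ acts as $T$ on the $n$th summand of $\ell_p(E)$ and as zero on the others.
The operator $S T^{(n)} S^{-1}$ has square zero and has $T_\infty$ as a retract, so its norm is at least $1$ by Proposition \ref{prop:Tk}.
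We obtain $10 \log 2 \leq 6$, which is false.
\end{proof}

\section{A positive result: adding a direct summand}\label{sec:summand}

In Proposition \ref{prop:Tk} the ambient operator $R$ was required to have square zero.
We now show that this hypothesis cannot be omitted.
Rota's model exhibits an operator with spectral radius less than $1$ as a restriction of a backward shift, and the dual model exhibits it as a quotient of a forward shift \cite{Rota,Badea}.
By coupling the two shifts weakly, we can have a restriction and a quotient at the same time.

\begin{theorem}\label{thm:stable}
Let $E$ be a Banach space, let $1 \leq p \leq \infty$, and let $T \in B(E)$.
Then
\[
\rho(T) = \inf\left\{ \|R\| : R \in B(\ell_p(E)) \textrm{ is similar to } T \oplus T' \textrm{ for some } T' \in B(\ell_p(E)) \right\} .
\]
\end{theorem}
\begin{proof}
Every such $R$ satisfies $\rho(T) \leq \rho(R) \leq \|R\|$.
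For the reverse inequality it suffices, by homogeneity, to assume that $\rho(T)<1$ and to show that the infimum is at most $1$.
Write $\ell_p(E)$ isometrically as the $\ell_p$-sum $\ell_p(E) \oplus E \oplus \ell_p(E)$, with sequences indexed from $0$.
For $\eta>0$ define
\begin{align*}
R(f,u,g) &= \left( (f_1, f_2, \ldots), \ \eta T f_0, \ (\eta T u - \eta^2 T f_0, g_0, g_1, \ldots) \right) , \\
Jx &= \left( (x, Tx, T^2 x, \ldots), \ \eta x, \ 0 \right) , \\
Q(f,u,g) &= \eta^{-1} u + \eta^{-2} \sum_{n \geq 0} T^n g_n .
\end{align*}
The operators $J$ and $Q$ are bounded because $\sum_n \|T^n\| < \infty$.
The identities $QJ = I$ and $RJ = JT$ can be read off from the formulas, and
\[
QR(f,u,g) = T f_0 + \eta^{-2} \left( \eta T u - \eta^2 T f_0 \right) + \eta^{-2} \sum_{n \geq 0} T^{n+1} g_n = TQ(f,u,g) .
\]
Thus $R$ is similar to the direct sum of $T$ and the restriction of $R$ to $\ker Q$.
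The map $(f,u,g) \mapsto (f,g)$ identifies $\ker Q$ with $\ell_p(E) \oplus \ell_p(E) \cong \ell_p(E)$.
Finally, $\|R\| \leq 1 + (2\eta + \eta^2)\|T\|$, and $\eta$ can be taken arbitrarily small.
\end{proof}

On a Hilbert space, a direct summand of an operator similar to a contraction is itself similar to a contraction.
Our two theorems show how badly this fails for other exponents.

\begin{corollary}
Let $1 \leq p \leq \infty$, $p \neq 2$, and let $E$ be $\ell_p$ or $L_p(0,1)$.
There is an operator $T \in B(E)$ that is not similar to a contraction on any $L_p$-space, although for every $\eps>0$ there is $T' \in B(E)$ such that $T \oplus T'$ is similar to an operator on $E$ of norm less than $\eps$.
\end{corollary}
\begin{proof}
Take twice the operator of Theorem \ref{thm:main}, and apply Theorem \ref{thm:stable}, using that $\ell_p(E)$ is isometric to $E$.
\end{proof}

\end{document}
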